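\documentclass[11pt,reqno,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Rsp}{\mathbb{R}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\dH}{\dd_{\mathrm{H}}}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert #1\right\vert}

\newtheorem*{theoremA}{\textsc{Theorem} \ref{th:main}}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textsc{Lemma}}
\newtheorem{corollary}[theorem]{\textsc{Corollary}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Short Proof that Random Halving Polyhedra are Round}
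\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw $N$ random points on the unit sphere of $\Rsp^d$ and add their
antipodes. M\'erigot proved that the halving polyhedron of these $2N$
points is, with high probability, close to a ball. We give a one-page
proof of this theorem. Apart from a comparison between a maximum and a
minimum, it needs only Jensen's inequality, Markov's inequality and a
Gaussian integral. It uses no net, no contraction principle and no
concentration theorem, and it shows that $\mathrm{O}(d/\eta^2)$ points
suffice for a relative error $\eta$.
\end{abstract}

\section{Introduction}

In geometric inference from noisy data, the distance to a point cloud
$P\subseteq\Rsp^d$ is often replaced by the \emph{$k$-distance}
$\dd_{P,k}$, whose value at $x$ is the root mean square of the
distances from $x$ to its $k$ nearest neighbors in $P$ \cite{CCM11}.
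To compute with the sublevel sets of this function, one approximates it
by a function
\begin{equation}
\phi_Q^w(x) := \Big(\min_{q\in Q}\nr{x-q}^2+w_q\Big)^{1/2},
\qquad w_q\geq 0, \label{eq:dl}
\end{equation}
with as few sites $q\in Q$ as possible \cite{GMM13}.

\paragraph{Complexity and roundness}
M\'erigot \cite{Mer13} showed that in high dimension the number of
sites may have to be very large. Far from the origin, $\dd_{P,k}$ is
governed by the convex hull of the centroids of the $k$-element subsets
of $P$. This polyhedron goes back to \cite{EVW97}, and is called the
\emph{halving polyhedron} when $k=\abs{P}/2$. If it is nearly a ball,
then so is the convex hull of the sites, which forces the sites to be
numerous. The main theorem of \cite{Mer13} says that this happens for a
random symmetric point cloud on the sphere. Our aim is to prove that
theorem as simply as possible.

\subsection{Prior work}

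\paragraph{Nets}
The proof in \cite{Mer13}, inspired by \cite{AFM06}, estimates the mean
and the variance of the support function in one direction, and applies
Bernstein's inequality. It then takes a union bound over a net of the
sphere, and reaches the remaining directions by using a Lipschitz
estimate twice.

\paragraph{Sums of segments}
The halving polyhedron of a symmetric set is a Minkowski sum of
segments, and the approximation of the ball by such sums is a classical
subject \cite{BLM89}. Figiel, Lindenstrauss and Milman \cite{FLM77}
showed that a number of segments proportional to $d$ is enough for a
fixed error $\eta$. The bound $\mathrm{O}(d/\eta^2)$ is due to Gordon
\cite{Gor85}, who used a comparison theorem for Gaussian processes; see
also Schechtman \cite{Sch06}.

\paragraph{Symmetrization and contraction}
The simplest earlier argument that we know, and the closest to ours, is
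that of Plan and Vershynin \cite[Lemma~2.1]{PV14}. It is written for
Gaussian vectors, and has to be adapted to points on the sphere. It
combines three results: the symmetrization lemma
\cite[Lemma~6.3]{LT91}, the contraction principle
\cite[Theorem~4.12]{LT91} and the Gaussian concentration inequality.
One can also apply contraction inside an exponential moment, as
Golowich, Rakhlin and Shamir do for neural networks \cite{GRS18}. This
still requires the contraction principle, in its version for convex
functions, which is proved in \cite{LT91} by a case analysis.

\subsection{Contributions}

Let $X$ be uniform on the unit sphere $\Sph^{d-1}$, and put
$m_d:=\Exp\abs{X\cdot u}$, which has the same value for all unit
vectors $u$. Let $L_N^d$ be the halving polyhedron of
$\{\pm X_1,\hdots,\pm X_N\}$, where the $X_i$ are independent copies of
$X$. We write $\dH$ for the Hausdorff distance.

\begin{theoremA}
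For all $d,N\geq1$ and $\eta>0$, the probability $p$ of the event
$\dH\big(\frac{1}{m_d}L_N^d,\Ball(0,1)\big)>\eta$ satisfies
$$ p\leq 2\exp\left[\frac{9d-N\eta^2}{8\pi}\right]
\quad\text{and}\quad
p\leq 2\exp\left[c\cdot\big(d\log(1/\delta)-N\eta^2\big)\right],$$
where $\delta=\min(\eta,1/\sqrt d)$ and $c>0$ is an absolute constant.
\end{theoremA}

The second bound is exactly \cite[Theorem~3.1]{Mer13}, with the same
constant $c$ in front of both terms. We obtain it from the first by
arithmetic.

What we contribute is the proof: the order $d/\eta^2$ in the first
bound is known from the works above. We keep the plan of \cite{PV14},
which is to get rid of the absolute values in the support function.
Our observation is that this takes one line
(Lemma~\ref{lem:maxmin}), because $\abs{s}$ and $-\abs{s}$ are the
maximum and the minimum of $s$ and $-s$. Each random segment can then
be exchanged directly for a Gaussian \emph{point}
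(Lemma~\ref{lem:swap}). This single step replaces the three results
used in \cite{PV14}, and it also handles the spherical distribution
without any estimate of $m_d$.

Lemma~\ref{lem:maxmin} is a special case of the two-point inequality
behind the contraction principle. We have not seen it proved or used in
this way, although it is simple enough to have been noticed before. The
other devices are standard. Exchanging summands one at a time is
Lindeberg's method \cite{Lin22}. The use of Jensen's inequality to
symmetrize, and to pass to Gaussian variables, can be found in
\cite[Chapters~4 and~6]{LT91}.

The proof is in Section~\ref{sec:proof} and depends only on
formula~\eqref{eq:dev} below. Section~\ref{sec:appli} records the
consequence for the $k$-distance.

\section{Support functions and halving polyhedra}

\paragraph{Background: support function}
Throughout, $u$ denotes a unit vector, and $\max_u$ is a maximum over
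$\Sph^{d-1}$. For a compact convex set $K$, let
$\hh(K,u):=\max_{x\in K}x\cdot u$. The inclusion
$K\subseteq K'+\Ball(0,r)$ is equivalent to
$\hh(K,\cdot)\leq\hh(K',\cdot)+r$, which gives the usual formula
\cite[Theorem~1.8.11]{Sch93}
\begin{equation}
\dH(K,K')=\max_u\abs{\hh(K,u)-\hh(K',u)}. \label{eq:isom}
\end{equation}

\paragraph{Symmetric point sets}
Let $L$ be the halving polyhedron of $2N$ points
$\pm x_1,\hdots,\pm x_N$, counted with multiplicity. By definition,
$\hh(L,u)$ is the average of the $N$ largest of the $2N$ numbers
$\pm x_i\cdot u$. Hence
\begin{equation}
\hh(L,u)=\frac1N\sum_{i=1}^N\abs{x_i\cdot u}. \label{eq:supp}
\end{equation}

\section{Approximating the ball by halving polyhedra}

\begin{definition}
The \emph{relative error} of the random halving polyhedron $L_N^d$ is
$\Delta:=\dH\big(\frac{1}{m_d}L_N^d,\Ball(0,1)\big)$.
\end{definition}

Equations~\eqref{eq:isom} and~\eqref{eq:supp} give
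\begin{equation}
\Delta=\frac1N\max_u\Big|\sum_{i=1}^N\xi(X_i,u)\Big|,
\qquad\text{where}\quad
\xi(x,u):=\frac{\abs{x\cdot u}}{m_d}-1. \label{eq:dev}
\end{equation}

\begin{theorem}\label{th:main}
For all $d,N\geq 1$ and $\eta>0$,
\begin{equation}
\Prob(\Delta>\eta)\leq 2\exp\left[\frac{9d-N\eta^2}{8\pi}\right].
\label{eq:first}
\end{equation}
Moreover, there is an absolute constant $c>0$ such that, with
$\delta=\min(\eta,1/\sqrt d)$,
\begin{equation}
\Prob(\Delta>\eta)\leq
2\exp\left[c\cdot\big(d\log(1/\delta)-N\eta^2\big)\right].
\label{eq:second}
\end{equation}
\end{theorem}

The first bound yields \cite[Corollary~3.2]{Mer13} without the factor
$\log d$ and without the assumption $d\geq1/\eta^2$.

\begin{corollary}\label{coro}
If $\kappa,\eta>0$ and $N\geq 26(\kappa+2)d/\eta^2$, then
$\Delta\leq\eta$ with probability at least $1-e^{-\kappa d}$.
\end{corollary}

\begin{proof}
Since $26(\kappa+2)\geq 9+8\pi(\kappa+1)$, the right-hand side of
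\eqref{eq:first} is at most $2e^{-(\kappa+1)d}\leq e^{-\kappa d}$.
\end{proof}

\section{Application: complexity of the halving distance}
\label{sec:appli}

The next statement is a version of \cite[Theorem~4.1]{Mer13} with fewer
sample points. The deduction is M\'erigot's, except that we end with a
cruder volume count, which costs a little in the lower bound.

\begin{theorem}
Let $d\geq2$, $\kappa>0$, $0<\eta\leq1/9$ and
$N\geq26(\kappa+2)d/\eta^2$, and let $S=\{\pm X_1,\hdots,\pm X_N\}$.
With probability at least $1-e^{-\kappa d}$, every function
\eqref{eq:dl} such that $\Vert\phi_Q^w-\dd_{S,N}\Vert_\infty\leq
m_d\eta$ has at least $(9\eta)^{-(d-1)/2}$ sites.
\end{theorem}

\begin{proof}
By Corollary~\ref{coro}, we may assume $\Delta\leq\eta$. As
$t\to+\infty$,
$$\dd_{S,N}(tu)=t-\hh(L_N^d,u)+\mathrm{o}(1),\qquad
\phi_Q^w(tu)=t-\max_{q\in Q}q\cdot u+\mathrm{o}(1).$$
The set $Q':=Q/m_d$ therefore satisfies
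$\abs{\max_{q\in Q'}q\cdot u-1}\leq2\eta$ for all $u$. Thus $Q'$ lies
in $\Ball(0,1+2\eta)$, and for each $u$ some $q\in Q'$ has
$q\cdot u\geq1-2\eta$. For this point,
$\nr{u-q}^2\leq8\eta+4\eta^2\leq9\eta$. So $\abs{Q}$ balls of radius
$3\sqrt\eta$ cover the sphere. Their projections on a hyperplane cover
a unit ball of dimension $d-1$, and comparing volumes gives
$\abs{Q}(3\sqrt\eta)^{d-1}\geq1$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

In the two lemmas, $f$ is an arbitrary non-negative continuous function
on the unit sphere.

\begin{lemma}\label{lem:maxmin}
For every $y\in\Rsp^d$,
$$\max_u f(u)e^{\abs{y\cdot u}}+\max_u f(u)e^{-\abs{y\cdot u}}
\leq\max_u f(u)e^{y\cdot u}+\max_u f(u)e^{-y\cdot u}.$$
\end{lemma}

\begin{proof}
The first term on the left equals the larger of the two terms on the
right, and the second is at most the smaller.
\end{proof}

Let $G$ be a centered Gaussian vector in $\Rsp^d$ with covariance
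$\frac\pi2\mathrm{Id}$. This normalization gives $\Exp\abs{G\cdot u}=1$.

\begin{lemma}\label{lem:swap}
For every $t\in\Rsp$,
$$\Exp\max_u f(u)e^{t\xi(X,u)}\leq\Exp\max_u f(u)e^{2tG\cdot u}.$$
\end{lemma}

\begin{proof}
Realize $G$ as $RX$, where the radius $R=\nr{G}$ is independent of $X$.
From $1=\Exp\abs{G\cdot u}=m_d\,\Exp R$ we get
$\Exp_R\abs{G\cdot u}=\abs{X\cdot u}/m_d$, where $\Exp_R$ integrates
over $R$ only. By convexity of the exponential, for each $u$,
$$e^{t\xi(X,u)}
\leq\tfrac12 e^{2t\abs{X\cdot u}/m_d}+\tfrac12e^{-2t}
\leq\tfrac12\Exp_R\,e^{2t\abs{G\cdot u}}
+\tfrac12\Exp\,e^{-2t\abs{G\cdot u}}.$$
Multiply by $f(u)$ and bound each integrand on the right by its maximum
over the sphere. Then maximize the left-hand side over $u$ and average
over $X$:
\begin{align*}
\Exp\max_u f(u)e^{t\xi(X,u)}
&\leq\tfrac12\Exp\Big[\max_u f(u)e^{2t\abs{G\cdot u}}
+\max_u f(u)e^{-2t\abs{G\cdot u}}\Big]\\
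&\leq\tfrac12\Exp\Big[\max_u f(u)e^{2tG\cdot u}
+\max_u f(u)e^{-2tG\cdot u}\Big].
\end{align*}
The second line is Lemma~\ref{lem:maxmin} with $y=2tG$; the first
bracket does not depend on the sign of $t$. Since $G$ and $-G$ have the
same law, the last two terms have the same expectation.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:main}}
Let $G_1,\hdots,G_N$ be independent copies of $G$, independent of the
$X_i$. For $j=1,\hdots,N$ in turn, apply Lemma~\ref{lem:swap} to $X_j$
and $G_j$, conditionally on the other vectors, with
$$f(u)=\exp\Big(2t\sum_{i<j}G_i\cdot u+t\sum_{i>j}\xi(X_i,u)\Big).$$
As $G_1+\dots+G_N$ has the law of $\sqrt N\,G$, these $N$ steps give
$$\Exp\max_u e^{t\sum_i\xi(X_i,u)}
\leq\Exp\max_u e^{2t\sum_iG_i\cdot u}
=\Exp\,e^{2\abs{t}\sqrt N\nr{G}}
\leq 2^{d/2}e^{2\pi Nt^2}.$$
For the last inequality we used
$2\abs{t}\sqrt N\nr{G}\leq2\pi Nt^2+\nr{G}^2/(2\pi)$ and the Gaussian
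integral $\Exp\,e^{\nr{G}^2/(2\pi)}=2^{d/2}$.

If $\Delta>\eta$, then by \eqref{eq:dev} the maximum on the left
exceeds $e^{N\eta^2/(4\pi)}$ for one of the two values
$t=\pm\eta/(4\pi)$. Markov's inequality yields
$$\Prob(\Delta>\eta)\leq 2\cdot2^{d/2}e^{-N\eta^2/(8\pi)},$$
which implies \eqref{eq:first} because $4\pi\log2<9$.

It remains to put this bound in the form \eqref{eq:second}. Take
$c=e^{-18}$ and let $s:=N\eta^2-d\log(1/\delta)$, so that the claim
reads $\Prob(\Delta>\eta)\leq2e^{-cs}$. If $s\leq e^{17}$, then
$2e^{-cs}\geq2e^{-1/e}>1$ and the claim is trivial. Otherwise, we use
$\log(1/\delta)\geq\frac12\log d$ and the fact that $x(18-\log x)$ is
largest at $x=e^{17}$:
$$9d-N\eta^2\leq\tfrac12d(18-\log d)-s\leq\tfrac12e^{17}-s\leq-s/2.$$
Then \eqref{eq:first} gives
$\Prob(\Delta>\eta)\leq2e^{-s/(16\pi)}\leq2e^{-cs}$. \qed

\end{document}
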